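\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\LL{\mathcal L}
\def\Alg{\mathcal A}
\def\Sp{\mathcal S}
\def\DD{\mathcal D}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\title{Carleson embeddings, the $H^\infty$-calculus\\ and the Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weiss conjecture with finite-dimensional inputs is proved for every Hilbert space semigroup whose generator has a bounded $H^\infty$-calculus on the half-plane. The theorem holds more generally on every Banach space whose dual has the Orlicz property, and it requires neither eigenvectors, nor contractivity, nor analyticity. It is derived from a factorization of Hardy space functions, which yields a Carleson embedding theorem for modules. For infinite-dimensional inputs, the resolvent test in the Schatten norm $S_r$ is shown to be sufficient exactly when $r\le2$. For analytic semigroups with injective generator on a Hilbert space, the scalar conjecture for the semigroup and its adjoint is equivalent to boundedness of the calculus.
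\end{abstract}

{\bf 2020 Subject Classification.} 93B28, 47D06, 47A60, 30H10.

\section{Introduction}

Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, and let $B$ be a bounded operator from an input space $U$ to the extrapolation space $X_{-1}$. Up to a reversal of time, the system $\dot x=Ax+Bu$ sends inputs to states by the map
\begin{equation}\label{eq:Theta}
\Theta u=\int_0^\infty T(t)Bu(t)\,dt .
\end{equation}
If $\Theta\colon L^2(0,\infty;U)\to X$ is bounded, that is, if $B$ is \emph{infinite-time $L^2$-admissible}, then exponential inputs show that
\begin{equation}\label{eq:Weiss}
\sup_{\Re z>0}\ \sqrt{\Re z}\,\|(z-A)^{-1}B\|<\infty .
\end{equation}
The \emph{Weiss conjecture} \cite{Weiss} is the assertion that the converse holds.

For a diagonal semigroup and $U=\CC$, the map \eqref{eq:Theta} is a Laplace--Carleson embedding \cite{JPP13}, and on $\ell^2$ the conjecture is Carleson's embedding theorem. Jacob, Partington, Pott, Rydhe and Schwenninger \cite{JPPRS} used that theorem to obtain a resolvent criterion for $L^\infty$-admissibility of diagonal systems, and deduced that $L^\infty$-admissibility improves to Orlicz admissibility. The diagonal hypothesis has since been removed from the second result \cite{APS}. We ask how far it can be removed from Carleson's theorem itself.

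Some hypothesis is needed, since Jacob and Zwart \cite{JZ} disproved the conjecture for $U=\CC$ and a semigroup on a Hilbert space. The principal positive result, due to Jacob and Partington \cite{JP}, covers contraction semigroups on Hilbert spaces with $\dim U<\infty$, and rests on the functional model of a contraction. For analytic semigroups, Le Merdy \cite{LM} reduced the conjecture to a square function estimate; see also \cite{HK}. Exponentially stable left-invertible semigroups on Hilbert spaces were treated in \cite{Weiss}.

Diagonal generators and generators of Hilbert space contraction semigroups both have a bounded $H^\infty$-calculus on the half-plane. Our main result, Theorem \ref{thm:main}, is that on a Hilbert space this property alone implies the Weiss conjecture for $\dim U<\infty$. By Pisier's example \cite{Pisier}, it includes semigroups which are not similar to contraction semigroups. The theorem also holds on $L^q$ and on the Schatten classes $S_q$ for $2\le q<\infty$, on $C(K)$, and on $C^*$-algebras. The functional model is replaced by a result about scalar functions, Theorem \ref{thm:fact}: every $H^2$ function is a sum of normalized reproducing kernels, with square summable coefficients, multiplied by analytic functions whose moduli add up to at most one.

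We also determine the limits of the theorem. For $\dim U=\infty$ the conjecture fails for contraction semigroups \cite{JPP02}, but holds for them if \eqref{eq:Weiss} is imposed in the Hilbert--Schmidt norm \cite{JPP03}. We extend the latter result to Hilbert space generators with a bounded calculus, and prove that no larger Schatten class will do, even for diagonal semigroups. For analytic semigroups we prove a converse to the main theorem.

Section \ref{sec:emb} contains the function theory, and Section \ref{sec:adm} the results on admissibility.

\subsection{Notation}
We write $\CC_+$ for the open right half-plane, $\LL$ for the Laplace transform, and $\Alg=\LL L^1(0,\infty)\subset H^\infty$. Functions in $H^p=H^p(\CC_+)$ are identified with their boundary values $y\mapsto F(iy)$ in $L^p(\RR)$. For $1<p<\infty$, the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p(\RR)$, and
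\[
Pf(z)=\frac1{2\pi}\int_\RR\frac{f(y)}{z-iy}\,dy
\]
is a bounded projection of $L^p(\RR)$ onto $H^p$; see \cite{Garnett} for these facts. We put $R(z)=(z-A)^{-1}$, and use the same symbols for the extensions of $R(z)$ and $T(t)$ to the extrapolation spaces $X_{-1}\subset X_{-2}$.

A Banach space $Y$ has the \emph{Orlicz property}, with constant $\gamma$, if
\[
\Big(\sum_j\|y_j\|^2\Big)^{1/2}\le\gamma\max_{\pm}\Big\|\sum_j\pm y_j\Big\|
\]
for all finite sequences in $Y$. Hilbert spaces have it with $\gamma=1$. Every space of cotype $2$ has it, and so does the dual of each space listed above. It is strictly weaker than cotype $2$ \cite{Talagrand}.

\section{Carleson embeddings}\label{sec:emb}

Throughout this section, implied constants depend only on the exponents. For $w\in\CC_+$ and a fixed $1<p<\infty$, let
\[
\psi_w(z)=\frac{\Re w}{z+\bar w},\qquad \kappa_w=(\Re w)^{-1/p}\psi_w .
\]
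Then $|\psi_w|\le1$, and $\|\kappa_w\|_p$ does not depend on $w$. For an interval $I\subset\RR$ with centre $b$, put $w_I=|I|+ib$ and $\psi_I=\psi_{w_I}$. We have $|\psi_I(iy)|^2\ge4/5$ for $y\in I$, and
\[
d\omega_I=\frac{|\psi_I(iy)|^2}{\pi|I|}\,dy
\]
is harmonic measure at $w_I$.

\subsection{A factorization of Hardy space functions}

The main result of the section is the following.

\begin{theorem}\label{thm:fact}
Let $1<p<\infty$. Every $F\in H^p$ has a representation
\begin{equation}\label{eq:fact}
F=\sum_j c_j\,\phi_j\,\kappa_{w_j}
\end{equation}
with $w_j\in\CC_+$, $\phi_j\in\Alg$ and $c_j\in\CC$, such that
\begin{equation}\label{eq:factbounds}
\sup_{z\in\CC_+}\sum_j|\phi_j(z)|\le1,\qquad \Big(\sum_j|c_j|^p\Big)^{1/p}\le C_p\|F\|_p .
\end{equation}
\end{theorem}

Every series of this form converges unconditionally in $H^p$, because $|\sum c_j\phi_j\kappa_{w_j}|^p\le\sum|c_j\kappa_{w_j}|^p$ for any set of indices.

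We start from a real-variable atomic decomposition of $F$. The projections of the atoms are unbounded and their tails overlap. Both defects are removed by outer functions, at the price of a small error. Such analytic cut-offs go back to Jones \cite{Jones} and Bourgain \cite{Bourgain}. In particular, the device of damping each term by an exponential built from the smaller scales is taken from \cite{Jones}.

A family $\Sp$ of dyadic subintervals of an interval $Q$ is \emph{sparse} if there are pairwise disjoint sets $E_I\subset I$, $I\in\Sp$, with $|E_I|\ge|I|/2$. We need two lemmas, both proved by standard methods.

\begin{lemma}\label{lem:atoms}
Let $f\in L^p(\RR)$ and $\eta>0$. There are a finite sparse family $\Sp$, numbers $\lambda_I>0$ and functions $a_I$ supported in $I$ such that $|a_I|\lesssim1$,
\[
\int a_I(y)\,y^k\,dy=0\quad(k=0,1,2),\qquad \sum_{I\in\Sp}\lambda_I^p|I|\lesssim\|f\|_p^p,
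\]
and $\|f-\sum_{I\in\Sp}\lambda_Ia_I\|_p<\eta$.
\end{lemma}

\begin{proof}
After a truncation we may assume that $f$ is bounded, compactly supported and nonzero. Let $\lambda_I$ be the mean of $|f|$ over $I$. Let $\Pi_If$ be the orthogonal projection in $L^2(I)$ of $f$ onto the polynomials of degree at most two, extended by zero. Then $|\Pi_If|\lesssim\lambda_I$. Choose an interval $Q$ containing the support of $f$, so long that $\|\Pi_Qf\|_p<\eta$.

The children of an interval $I$ are the maximal dyadic $J\subset I$ with $\lambda_J>2\lambda_I$. They satisfy $\lambda_J\le4\lambda_I$ and have total length at most $|I|/2$. On the remaining part $E_I$ of $I$ we have $|f|\le2\lambda_I$ almost everywhere. Thus $Q$ and its descendants form a sparse family, which has finitely many generations because $f$ is bounded. Define
\[
\lambda_Ia_I=(f\chi_I-\Pi_If)-\sum_{J}(f\chi_J-\Pi_Jf)=f\chi_{E_I}-\Pi_If+\sum_J\Pi_Jf,
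\]
where $J$ runs through the children of $I$. The first expression gives the vanishing moments, and the second gives $|a_I|\lesssim1$. Also
\[
\sum_I\lambda_I^p|I|\le2\sum_I\int_{E_I}(\mathcal Mf)^p\lesssim\|f\|_p^p .
\]
The series $\sum\lambda_Ia_I$ telescopes to $f-\Pi_Qf$. It converges boundedly on $Q$, hence in $L^p$, so a sufficiently large finite subfamily is as required.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\Sp$ be a finite sparse family and $1<p<r<\infty$.
\begin{enumerate}[$(i)$]
\item If $\lambda_I\ge0$, $u_I\ge0$ and $\|u_I\|_{L^r(\omega_I)}\le1$, then
\[
\Big\|\sum_{I\in\Sp}\lambda_I|\psi_I|^2u_I\Big\|_p^p\lesssim\sum_{I\in\Sp}\lambda_I^p|I| .
\]
\item For $I\in\Sp$, the function $s_I=\sum_{J\in\Sp,\,|J|\le|I|}|\psi_J|^2$ satisfies $\|s_I\|_{L^r(\omega_I)}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, take $h\ge0$ with $\|h\|_{p'}=1$ and put $h^*=(\mathcal M h^{r'})^{1/r'}$. Since $r'<p'$, we have $\|h^*\|_{p'}\lesssim1$. Poisson averages are dominated by the maximal function, so $\|h\|_{L^{r'}(\omega_I)}\lesssim\inf_Ih^*$. Therefore
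\[
\int h\sum_I\lambda_I|\psi_I|^2u_I\,dy=\pi\sum_I\lambda_I|I|\int hu_I\,d\omega_I\lesssim\int h^*\sum_I\lambda_I\chi_{E_I}\,dy ,
\]
and H\"older's inequality gives $(i)$.

For $(ii)$, tile $\RR$ by the translates $I^l=I+l|I|$, $l\in\ZZ$. Then $s_I=\sum_lV_l$, where $V_l$ is the sum of $|\psi_J|^2$ over those $J\in\Sp$ which lie in $I^l$. These intervals have total length at most $2|I|$. Part $(i)$, with the exponents $r$ and $2r$, gives $\|V_l\|_r\lesssim|I|^{1/r}$. If $|m-l|\ge2$, then $V_l\le2(|m-l|-1)^{-2}$ on $I^m$. Hence $\|s_I\|_{L^r(I^m)}\lesssim|I|^{1/r}$ for every $m$. On $I^m$ the density of $\omega_I$ is $\lesssim|I|^{-1}(1+m^2)^{-1}$, and $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Let $F\ne0$. In the first three steps we find a finite sum $G$ of the form \eqref{eq:fact}, satisfying \eqref{eq:factbounds}, with $\|F-G\|_p\le\frac12\|F\|_p$.

\paragraph{Step 1:} Apply Lemma \ref{lem:atoms} to the boundary values of $F$. Since $PF=F$, we can arrange that
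\begin{equation}\label{eq:approx1}
\Big\|F-\sum_{I\in\Sp}\lambda_IPa_I\Big\|_p\le\frac16\|F\|_p .
\end{equation}
Put $g_I=P(\psi_I^{-3}a_I)$. The function $\psi_I^{-3}$ is a cubic polynomial, so the quotient $(\psi_I^{-3}(z)-\psi_I^{-3}(iy))/(z-iy)$ is a quadratic polynomial in $y$ and is annihilated by $a_I$. It follows that
\[
Pa_I=\psi_I^3g_I .
\]
As $|\psi_I^{-3}a_I|\lesssim\chi_I$, we have $g_I\in H^2$ and $\|g_I\|_{4p}\lesssim|I|^{1/(4p)}$. In particular, $\|g_I\|_{L^{4p}(\omega_I)}\lesssim1$.

Let $H_I$ be the analytic function on $\CC_+$ whose real part is the Poisson integral of $|g_I|+s_I$, normalized by $\Im H_I(w_I)=0$. We map $\CC_+$ conformally onto the disc, sending $w_I$ to $0$, and apply the theorem of M.~Riesz on conjugate functions. Together with Lemma \ref{lem:sparse}$(ii)$, this gives $\|H_I\|_{L^{4p}(\omega_I)}\lesssim1$. Thus
\begin{equation}\label{eq:gH}
\|g_IH_I\|_{L^{2p}(\omega_I)}\lesssim1 .
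\end{equation}

\paragraph{Step 2:} For $\varepsilon>0$ define
\[
\phi_I=\varepsilon^2\psi_I^2\,g_I\,e^{-\varepsilon H_I},\qquad c_I=\varepsilon^{-2}\lambda_I|I|^{1/p} .
\]
Since $xe^{-x}\le1$, on the boundary we have
\[
|\phi_I|=\varepsilon|g_I|e^{-\varepsilon|g_I|}\cdot\varepsilon|\psi_I|^2e^{-\varepsilon s_I}\le\varepsilon|\psi_I|^2e^{-\varepsilon s_I} .
\]
List $\Sp$ as $I_1,I_2,\dots$ in order of nondecreasing length, and let $\sigma_n=\sum_{k\le n}|\psi_{I_k}|^2$. Then $s_{I_n}\ge\sigma_n$, so almost everywhere on the boundary
\[
\sum_{I\in\Sp}|\phi_I|\le\sum_n\varepsilon(\sigma_n-\sigma_{n-1})e^{-\varepsilon\sigma_n}\le\int_0^\infty e^{-x}\,dx=1 .
\]
Each $\phi_I$ belongs to $H^2$ and is the Poisson integral of its boundary values. Hence $\sum|\phi_I|\le1$ throughout $\CC_+$.

\paragraph{Step 3:} We have $c_I\phi_I\kappa_{w_I}=\lambda_I\psi_I^3g_Ie^{-\varepsilon H_I}$, and $|1-e^{-\zeta}|\le|\zeta|$ for $\Re\zeta\ge0$. By \eqref{eq:gH} and Lemma \ref{lem:sparse}$(i)$,
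\[
\Big\|\sum_I\lambda_IPa_I-\sum_Ic_I\phi_I\kappa_{w_I}\Big\|_p\le\varepsilon\Big\|\sum_I\lambda_I|\psi_I|^2|g_IH_I|\Big\|_p\lesssim\varepsilon\|F\|_p .
\]
Fix $\varepsilon$, depending only on $p$, so that the left-hand side is at most $\frac16\|F\|_p$. Then $\sum|c_I|^p=\varepsilon^{-2p}\sum\lambda_I^p|I|\lesssim\|F\|_p^p$.

To obtain multipliers in $\Alg$, put, for $\phi\in H^\infty$ and $0<\delta<1$,
\begin{equation}\label{eq:reg}
\phi^\delta(z)=\frac{\phi(z+\delta)}{1+\delta z} .
\end{equation}
This function lies in $H^2$ of the half-plane $\Re z>-\delta$, so $\phi^\delta\in\Alg$ by the Paley--Wiener theorem. As $\delta\to0$, it tends to $\phi$ boundedly and almost everywhere on the boundary. Replacing each $\phi_I$ by $\phi_I^\delta$ preserves the bound of Step 2, and for small $\delta$ it changes the sum by at most $\frac16\|F\|_p$. With \eqref{eq:approx1}, this produces $G$.

\paragraph{Step 4:} By iteration, $F=\sum_{n\ge0}G_n$, where the multipliers of $G_n$ have moduli adding up to at most one, and its coefficients have $\ell^p$-norm $\lesssim2^{-n}\|F\|_p$. Multiply these multipliers by $\frac14(\frac34)^n$ and divide the coefficients by the same number. The resulting series satisfies \eqref{eq:factbounds}.
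\end{proof}

\subsection{Embeddings into modules}

Theorem \ref{thm:fact} shows which property of the target space is needed in Carleson's theorem.

\begin{definition}
A linear map $\Pi\colon\Alg\to L(X)$ satisfies an \emph{upper $p$-estimate} with constant $M$ if
\[
\Big\|\sum_j\Pi(\phi_j)x_j\Big\|\le M\Big(\sum_j\|x_j\|^p\Big)^{1/p}
\]
for all finite sequences $x_j\in X$ and $\phi_j\in\Alg$ with $\sum|\phi_j|\le1$ on $\CC_+$.
\end{definition}

\begin{theorem}\label{thm:module}
Let $1<p<\infty$, and let $\Pi\colon\Alg\to L(X)$ satisfy an upper $p$-estimate with constant $M$. Suppose that $X$ is continuously embedded in a Banach space $Y$, and that $\Gamma\colon H^p\to Y$ is a bounded operator with
\[
\Gamma\kappa_w\in X,\qquad\|\Gamma\kappa_w\|_X\le K,\qquad\Gamma(\phi\kappa_w)=\Pi(\phi)\Gamma\kappa_w
\]
for all $w\in\CC_+$ and $\phi\in\Alg$. Then $\Gamma$ maps $H^p$ into $X$, with norm at most $C_pMK$.
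\end{theorem}

\begin{proof}
Write $F$ as in \eqref{eq:fact}. Then $\Gamma F=\sum_j\Pi(\phi_j)(c_j\Gamma\kappa_{w_j})$ in $Y$. By the upper estimate this series converges in $X$, and its norm is at most $MK\|(c_j)\|_{\ell^p}$.
\end{proof}

Multiplication on $L^q(\CC_+,d\mu)$ satisfies an upper $p$-estimate whenever $p\le q$, since $|\sum\phi_jx_j|\le\max_j|x_j|$. In that case Theorem \ref{thm:module} is the estimate of Carleson and Duren. For $p=2$ no lattice structure is required.

\begin{lemma}\label{lem:orlicz}
Suppose that $\|\Pi(\phi)\|\le M\|\phi\|_\infty$ for $\phi\in\Alg$, and that $X^*$ has the Orlicz property with constant $\gamma$. Then $\Pi$ satisfies an upper $2$-estimate with constant $\gamma M$.
\end{lemma}

\begin{proof}
If $\sum|\phi_j|\le1$, then $\|\sum\pm\phi_j\|_\infty\le1$ for all signs. For $x^*\in X^*$ we obtain
\[
\Big(\sum_j\|\Pi(\phi_j)^*x^*\|^2\Big)^{1/2}\le\gamma\max_\pm\Big\|\Pi\Big(\sum_j\pm\phi_j\Big)^*x^*\Big\|\le\gamma M\|x^*\| .
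\]
Now pair $\sum\Pi(\phi_j)x_j$ with $x^*$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Vector-valued embeddings and Schatten norms}

Nazarov, Treil and Volberg \cite{NTV} showed that Carleson's theorem fails for operator-valued measures. We show that it fails even under a Schatten class testing condition. The harmonic coefficients below come from their example. The Schatten bound is obtained by giving every dyadic interval its own coordinate.

Let $n\ge2$, and let $\DD$ consist of the dyadic subintervals of $[0,1)$ of length at least $2^{-n}$. Define matrices on $\ell^2(\DD)$ by $A_n=\mathrm{diag}(-w_I)$ and
\[
(B_nv)_I=|I|^{1/2}\sum_{J\supsetneq I}\frac{v_J}{d(I,J)\,\psi_J(w_I)},\qquad d(I,J)=\log_2\frac{|J|}{|I|} .
\]
Note that $|\psi_J(w_I)|\ge1/2$ for $I\subsetneq J$.

\begin{theorem}\label{thm:matrix}
For every $r>2$,
\begin{equation}\label{eq:Sr}
\sup_{z\in\CC_+}\sqrt{\Re z}\,\|(z-A_n)^{-1}B_n\|_{S_r}\lesssim\sqrt{\log n} .
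\end{equation}
On the other hand, there is a nonzero $F\in H^2(\CC_+;\ell^2(\DD))$ with
\begin{equation}\label{eq:lower}
\Big(\sum_{I\in\DD}|(B_nF(w_I))_I|^2\Big)^{1/2}\gtrsim\log n\,\|F\|_2 .
\end{equation}
\end{theorem}

\begin{proof}
Take $F=(\psi_J)_{J\in\DD}$, so that $\|F\|_2^2=\pi(n+1)$. If $|I|=2^{-k}$, then $(B_nF(w_I))_I=|I|^{1/2}\sum_{d=1}^k1/d$. Summing the squares gives \eqref{eq:lower}.

For $Q\in\DD$, let $P_Q$ be the projection onto the coordinates $I\subset Q$. We claim that
\begin{equation}\label{eq:box}
\|P_QB_n\|_{S_r}\lesssim(|Q|\log n)^{1/2} .
\end{equation}
The nonzero columns of $P_QB_n$ have either $J\supsetneq Q$ or $J\subset Q$. The columns of the first kind form a matrix whose squared Hilbert--Schmidt norm is at most
\[
4|Q|\sum_{m=0}^n\sum_{l\ge1}(m+l)^{-2}\lesssim|Q|\log n .
\]
Among those of the second kind, consider the $2^m$ columns with $|J|=2^{-m}|Q|$. They have disjoint supports, and each has squared norm at most $4|J|\sum_dd^{-2}$. They therefore form a matrix of $S_r$-norm $\lesssim2^{m/r-m/2}|Q|^{1/2}$. Since $r>2$, we can sum over $m$, which proves \eqref{eq:box}.

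Now let $\Re z=a>0$ and $k\ge0$. The intervals with $2^ka\le|z+w_I|<2^{k+1}a$ have length less than $2^{k+1}a$ and centre within $2^{k+1}a$ of $-\Im z$. Hence there are at most six intervals $Q\in\DD$, of equal length at most $2^{k+1}a$, such that each of them lies in some $Q$. By \eqref{eq:box}, the corresponding rows of $\sqrt a\,(z-A_n)^{-1}B_n$ form a matrix of $S_r$-norm $\lesssim2^{-k/2}\sqrt{\log n}$. Summing over $k$ gives \eqref{eq:Sr}.
\end{proof}

\section{Admissible operators}\label{sec:adm}

We return to a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$. An operator $B\in L(U,X_{-1})$ is \emph{infinite-time $L^p$-admissible} if the integral \eqref{eq:Theta} lies in $X$ and satisfies $\|\Theta u\|_X\le C\|u\|_p$ for all compactly supported $u\in L^p(0,\infty;U)$. The least such $C$ is denoted by $\|\Theta\|_p$. Truncations of the inputs $e^{-zt}v$, $v\in U$, show that
\begin{equation}\label{eq:necessary}
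K_p(B):=\sup_{z\in\CC_+}(\Re z)^{1/p}\|R(z)B\|\le\|\Theta\|_p .
\end{equation}
Dually, $C\in L(D(A),\CC)$ is an \emph{infinite-time admissible observation operator} if $\int_0^\infty|CT(t)x|^2dt\le c\|x\|^2$ for some $c$ and all $x\in D(A)$.

From now on $\Pi$ is the Hille--Phillips calculus,
\[
\Pi(\LL g)x=\int_0^\infty g(t)T(t)x\,dt,\qquad g\in L^1(0,\infty).
\]

\begin{definition}
The generator $A$ has a \emph{bounded $H^\infty$-calculus}, with constant $M$, if $\|\Pi(\phi)\|\le M\|\phi\|_\infty$ for all $\phi\in\Alg$.
\end{definition}

By von Neumann's inequality, this holds with $M=1$ for contraction semigroups on Hilbert spaces. It also holds for bounded semigroups which are diagonal with respect to an unconditional basis.

For $\delta>0$, the calculus of $A-\delta$ is $\phi\mapsto\Pi(\phi(\cdot+\delta))$. Passing from $A$ to $A-\delta$ therefore increases neither the constant of the calculus, nor that of an upper estimate, nor any of the resolvent bounds considered below. Moreover, an admissibility estimate for $A-\delta$ which is uniform in $\delta$ gives the same estimate for $A$: apply it to $e^{\delta t}u(t)$, or use monotone convergence in the case of observation operators. So in proving such estimates we may assume exponential stability.

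\subsection{Semigroups with a bounded $H^\infty$-calculus}

The following is the main theorem of the paper. It is stated for one input or output. The finite-dimensional case follows by treating each component separately.

\begin{theorem}\label{thm:main}
Let $A$ have a bounded $H^\infty$-calculus on $X$, with constant $M$.
\begin{enumerate}
\item Suppose that $X^*$ has the Orlicz property, with constant $\gamma$. Then $B\in L(\CC,X_{-1})$ is infinite-time $L^2$-admissible if and only if \eqref{eq:Weiss} holds. Moreover,
\[
K_2(B)\le\|\Theta\|_2\le C_0\gamma MK_2(B)
\]
with an absolute constant $C_0$.
\item Suppose that $X$ has the Orlicz property. Then $C\in L(D(A),\CC)$ is an infinite-time admissible observation operator if and only if
\[
\sup_{z\in\CC_+}\sqrt{\Re z}\,\|CR(z)\|<\infty .
\]
\end{enumerate}
In particular, both statements hold if $X$ is a Hilbert space.
\end{theorem}

The first part is a case of the next result. For diagonal semigroups on $\ell^q$ with $q\ge p'$, that result reduces to \cite[Theorem 3.2]{JPP13}.

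\begin{theorem}\label{thm:Lp}
Let $1<p\le2$, and suppose that $\Pi$ satisfies an upper $p'$-estimate with constant $M$. Then $\|\Theta\|_p\le c_pMK_p(B)$ for every $B\in L(\CC,X_{-1})$, where $c_p$ depends only on $p$.
\end{theorem}

\begin{proof}
We regard $B$ as an element of $X_{-1}$, and assume that $K_p(B)<\infty$ and that the semigroup is exponentially stable. The identity $zR(z)B=B+R(z)AB$ shows that $\|R(iy)B\|_{X_{-2}}=O((1+|y|)^{-1})$. Hence
\[
\Gamma F=\frac1{2\pi}\int_\RR F(iy)R(-iy)B\,dy
\]
defines a bounded operator $H^{p'}\to X_{-2}$. Plancherel's theorem, applied after pairing with a functional on $X_{-2}$, gives
\[
\Gamma\LL u=\int_0^\infty T(t)Bu(t)\,dt,\qquad u\in L^2(0,\infty).
\]
For the kernels normalized with the exponent $p'$, this yields
\[
\Gamma\kappa_w=(\Re w)^{1/p}R(\bar w)B,\qquad\|\Gamma\kappa_w\|_X\le K_p(B).
\]
Since $\LL$ turns convolutions into products, Fubini's theorem and the semigroup law give $\Gamma(\phi\kappa_w)=\Pi(\phi)\Gamma\kappa_w$ for $\phi\in\Alg$. By Theorem \ref{thm:module} and the Hausdorff--Young inequality,
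\[
\|\Theta u\|_X\le C_{p'}MK_p(B)\|\LL u\|_{p'}\le c_pMK_p(B)\|u\|_p
\]
for bounded, compactly supported $u$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part follows from \eqref{eq:necessary}, Lemma \ref{lem:orlicz} and Theorem \ref{thm:Lp}.

In the second part, necessity follows from the Cauchy--Schwarz inequality. Suppose that the supremum $K$ is finite, and assume exponential stability. For $x\in D(A)$, the formula
\[
\ell(\LL u)=\int_0^\infty u(t)\,CT(t)x\,dt
\]
defines a bounded functional on $H^2$, and $\ell(\phi\kappa_w)=\sqrt{\Re w}\,CR(\bar w)\Pi(\phi)x$. Write $F\in H^2$ as in \eqref{eq:fact}. If $\gamma$ is the Orlicz constant of $X$, then
\[
|\ell(F)|\le K\Big(\sum_j|c_j|^2\Big)^{1/2}\Big(\sum_j\|\Pi(\phi_j)x\|^2\Big)^{1/2}\le C_2\gamma MK\|F\|_2\|x\| .
\]
By duality, $\|CT(\cdot)x\|_2\le\sqrt{2\pi}\,C_2\gamma MK\|x\|$.
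\end{proof}

The resolvent also determines the admissibility constant on each finite interval. Let $\Theta_\tau$ be the restriction of $\Theta$ to $L^2(0,\tau)$.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, part 1, the norm of $\Theta_\tau\colon L^2(0,\tau)\to X$ is comparable, uniformly in $\tau>0$ and $B$, to
\[
k(\tau)=\sup_{\Re z\ge1/\tau}\sqrt{\Re z}\,\|R(z)B\| .
\]
In particular, $B$ is zero-class $L^2$-admissible, meaning that $\|\Theta_\tau\|\to0$ as $\tau\to0$, if and only if $k(\tau)\to0$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main}, applied to $A-1/\tau$, gives $\|\Theta_\tau\|\le eC_0\gamma Mk(\tau)$. For the reverse inequality, write
\[
R(z)B=\sum_{m\ge0}e^{-zm\tau}T(m\tau)\Theta_\tau(e^{-z\,\cdot}),
\]
and note that $\sum_m|e^{-zm\tau}|\le2$ when $\Re z\ge1/\tau$.
\end{proof}

\subsection{Infinite-dimensional input spaces}

Here $X$ and $U$ are Hilbert spaces. The next theorem identifies the Schatten norms in which the resolvent test is sufficient.

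\begin{theorem}\label{thm:schatten}
For $1\le r<\infty$, the following are equivalent:
\begin{enumerate}
\item Whenever $A$ has a bounded $H^\infty$-calculus on a Hilbert space and $B\in L(U,X_{-1})$ satisfies
\begin{equation}\label{eq:WeissSr}
\sup_{z\in\CC_+}\sqrt{\Re z}\,\|R(z)B\|_{S_r}<\infty ,
\end{equation}
the operator $B$ is infinite-time $L^2$-admissible.
\item The same holds for all exponentially stable diagonal semigroups on $\ell^2$.
\item $r\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly the first statement implies the second.

Suppose that $r>2$, and consider the systems $(A_n,B_n)$ of Theorem \ref{thm:matrix}. For them $(\Theta u)_I=(B_n\LL u(w_I))_I$, so $\|\Theta\|_2\gtrsim\log n$ by \eqref{eq:lower}. Replacing $(A_n,B_n)$ by $(2^nA_n,2^{n/2}B_n)$ changes neither this norm nor the supremum in \eqref{eq:Sr}, and moves the eigenvalues into $\Re z\le-1$. Choose $n_k$ with $\log n_k\ge16^k$, and let
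\[
A=\bigoplus_{k\ge1}2^{n_k}A_{n_k},\qquad B=\bigoplus_{k\ge1}\frac{2^{n_k/2}}{2^k\sqrt{\log n_k}}\,B_{n_k} .
\]
Then \eqref{eq:WeissSr} holds, and in particular $B\in L(U,X_{-1})$. The $k$th summand has admissibility constant $\gtrsim2^k$. So the second statement fails.

It remains to prove the first statement for $r\le2$. We may take $r=2$ and assume exponential stability. Let $K$ be the supremum in \eqref{eq:WeissSr}. We use Bourgain's theorem \cite{Bourgain} that every bounded operator from the disc algebra to a Hilbert space is $2$-summing, with $2$-summing norm at most an absolute multiple of its norm. The uniform closure of $\CC+\Alg$ is the disc algebra, transferred to $\CC_+$, and $\Pi$ extends boundedly to it with $\Pi(1)=\mathrm{Id}$. Applying the theorem to the conjugate-linear maps $\phi\mapsto\Pi(\phi)^*y$, we get $\sum_i\|\Pi(\theta_i)^*y\|^2\le M_1^2\|y\|^2$ whenever $\theta_i\in\Alg$ and $\sum|\theta_i|^2\le1$. Here $M_1$ depends only on $M$. By duality,
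\begin{equation}\label{eq:row}
\Big\|\sum_i\Pi(\theta_i)x_i\Big\|\le M_1\Big(\sum_i\|x_i\|^2\Big)^{1/2}.
\end{equation}

It suffices to consider nonzero inputs $u=\sum_{i=1}^mu_ie_i$ with $u_i\in L^2(0,\infty)$ and $e_i\in U$ orthonormal. Let $\LL h$ be the outer function with boundary modulus $\|\LL u\|_U$. Then $\|h\|_2=\|u\|_2$ and $\LL u_i=\theta_i\LL h$, where $\theta_i\in H^\infty$ and $\sum|\theta_i|^2\le1$. With the regularization \eqref{eq:reg}, put
\[
b^\delta=\sum_i\Pi(\theta_i^\delta)Be_i\in X_{-1},\qquad \LL u^\delta=\sum_i\theta_i^\delta(\LL h)\,e_i .
\]
By \eqref{eq:row}, $\|R(z)b^\delta\|\le M_1\|R(z)B\|_{S_2}$. Theorem \ref{thm:main}, applied to $b^\delta$, gives
\[
\|\Theta u^\delta\|_X=\Big\|\int_0^\infty T(t)b^\delta h(t)\,dt\Big\|_X\le C_0MM_1K\|u\|_2 .
\]
As $\delta\to0$, we have $u^\delta\to u$ in $L^2$, and so $\Theta u^\delta\to\Theta u$ in $X_{-1}$. Since balls in $X$ are weakly compact, $\Theta u$ lies in $X$ and satisfies the same bound.
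\end{proof}

\subsection{Necessity of the hypotheses}

For analytic semigroups, Theorem \ref{thm:main} has a converse. Le Merdy \cite{LM} obtained square function estimates from the Weiss conjecture by testing it on $(-A)^{1/2}$, for which the input or output space is $X$ itself. We show that one input is enough.

\begin{theorem}\label{thm:analytic}
Let $A$ be injective and generate a bounded analytic semigroup on a Hilbert space $X$. Then the following are equivalent:
\begin{enumerate}
\item $A$ has a bounded $H^\infty$-calculus.
\item For both $A$ and $A^*$, every control operator with $U=\CC$ which satisfies \eqref{eq:Weiss} is infinite-time $L^2$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
A bounded calculus passes to the adjoint, so the first statement implies the second by Theorem \ref{thm:main}.

Assume the second statement. Implied constants may now depend on $A$. The elements $b\in X_{-1}$ with $K_2(b)<\infty$ form a Banach space under $K_2$. For $u\in C_c^1(0,\infty)$, the map $b\mapsto\int T(t)b\,u(t)\,dt$ is bounded from this space to $X$. The uniform boundedness principle and duality therefore give
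\begin{equation}\label{eq:ubp}
\int_0^\infty|\langle T(t)b,y\rangle|^2dt\lesssim K_2(b)^2\|y\|^2,\qquad b,y\in X .
\end{equation}

Fix $s\in[1,2]$, and let $t_n=2^ns$ and $D_n=t_nAT(t_n)$ for $n\in\ZZ$. By analyticity, $\|R(z)D_n\|\lesssim\min(|z|^{-1},t_n)$ on $\CC_+$. Hence every finite sum $b=\sum\pm t_n^{-1/2}D_nv_n$ with $\|v_n\|\le1$ has $K_2(b)\lesssim1$. Inserting it in \eqref{eq:ubp} and averaging over the signs, we find
\[
\sum_n\frac1{t_n}\int_0^{t_n}|\langle T(t)D_nv_n,y\rangle|^2dt\lesssim\|y\|^2 .
\]
The mean of $T(t)D_n$ over $(0,t_n)$ is $T(2t_n)-T(t_n)$. We apply the Cauchy--Schwarz inequality to each term, take the supremum over the $v_n$, and integrate against $ds/s$. The result is
\[
\int_0^\infty\|(T(2t)-T(t))^*y\|^2\,\frac{dt}t\lesssim\|y\|^2 .
\]
The hypothesis on $A^*$ gives the same estimate without the adjoint. These are square function estimates for $-A^*$ and $-A$, formed with the function $e^{-2\zeta}-e^{-\zeta}$. By McIntosh's theorem \cite{McIntosh}, an injective sectorial operator on a Hilbert space which satisfies such estimates together with its adjoint has a bounded $H^\infty$-calculus on every sector of angle larger than its own. In particular this holds on $\CC_+$.
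\end{proof}

The geometric hypothesis in Theorem \ref{thm:main} cannot be omitted either. The following standard example shows that the range $q\ge2$ is exact for the spaces $\ell^q$.

\begin{example}
Let $X=\ell^q$ with $1\le q<2$, $A=\mathrm{diag}(-2^n)_{n\ge1}$ and $B=(2^{n/2})_{n\ge1}$. The calculus is bounded, and \eqref{eq:Weiss} holds by summing two geometric series. Take a nonnegative sequence $(\alpha_n)\in\ell^2\setminus\ell^q$. Then $u=\sum\alpha_n2^{n/2}\chi_{(2^{-n-1},2^{-n})}$ belongs to $L^2(0,1)$, but $(\Theta u)_n\ge\alpha_n/(2e)$. So $B$ is not $L^2$-admissible.
\end{example}

\begin{remark}
\begin{enumerate}
\item When $X$ is a Hilbert space, there is a second route to Theorem \ref{thm:main}. Bourgain's theorem and Pietsch factorization intertwine an isometric semigroup with $T(\cdot)^*$ on each cyclic subspace, after which \cite{JP} applies. The proof given here uses neither result, and it also covers spaces whose dual lacks cotype $2$ and the exponents in Theorem \ref{thm:Lp}.
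\item We have not decided whether Theorem \ref{thm:analytic} remains true without analyticity. Nor do the results above extend the $L^\infty$ criterion of \cite{JPPRS}: our passage from $L^p$ inputs to Hardy spaces requires $p\le2$.
\end{enumerate}
\end{remark}

\end{document}
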